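**Short-time exponent of an Ising antiferromagnet with conserved magnetisation: dependence on the range of the conservation law**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study by the renormalisation group the short-time exponent $\theta$ of an order parameter coupled to a conserved density. When the density relaxes faster than the order parameter, as it does under *global* conservation, the dynamic exponent is that of model A. We show that for $\alpha>0$ the short-time exponent nevertheless takes a third universal value $\theta_G$, different from $\theta_A$ and $\theta_C$ and independent of the conserved magnetisation. A three-loop calculation in $d=4-\epsilon$ gives $\theta_G-\theta_A=(\alpha/4\nu)[1-5.793\,\eta+O(\epsilon^3)]$, with the constant in closed form. In three dimensions this gives $\theta_G\approx0.145$. The approach to this value is very slow, which accounts for the dependence on magnetisation reported in simulations. In two dimensions the same theory covers *local* conservation as well. It gives $\theta_C=\theta_A$, with the power law multiplied by a universal power of $\ln t$.

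---

Near a critical point, relaxation times grow as the power $z$ of the correlation length. The exponent $z$ depends on the conservation laws, and this is the basis of the division into dynamic universality classes [1]. Nothing is conserved in model A. In model C a non-conserved order parameter is coupled to a locally conserved density.

A second dynamic exponent appears after a quench from high temperature to $T_c$ [2]. A small initial order parameter evolves as

$$M(t)\sim M(0)\,t^{\theta}.\tag{1}$$

For model C, $\theta$ was calculated to two loops by Oerding and Janssen [3]. Later work treated scaling functions [4], surfaces [5] and ageing in anisotropic antiferromagnets [6]. We know of no calculation of $\theta$ beyond two loops with a coupled conserved density.

The standard lattice example is the Ising antiferromagnet with spin-exchange dynamics. There $M$ is the staggered magnetisation, and the uniform magnetisation $m_0$ is conserved. Zheng and Luo [7] exchanged arbitrarily distant spins in three dimensions. They found the $z$ of model A, but $\theta=0.108(5)$, $0.129(5)$ and $0.148(4)$ for $m_0=0$, $0.2$ and $0.4$, and concluded that $\theta$ varies with $m_0$. Sen and Dasgupta [8] exchanged neighbouring spins. They found $\theta_C=0.13(1)$ independently of $m_0$ in three dimensions, and $\theta_C=\theta_A$ within errors in two.

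These results leave two questions open. Non-local conservation is known to restore the $z$ of model A [9], so it is unclear why it should change $\theta$. Also, the equality in two dimensions was ascribed in [8] to a negative specific heat exponent, whereas $\alpha=0$ there and the coupling is marginal.

Here we address both questions. Our main result is that, for $\alpha>0$ and sufficiently long-ranged exchange,

$$\theta_G-\theta_A=\frac{\alpha}{4\nu}\left[1+c_G\,\eta+O(\epsilon^3)\right],\tag{2}$$

$$c_G=2+\frac{\pi^2}{2}+18\,{\rm Li}_2(-\tfrac13)+3\ln^23-12\ln2\ln3-\tfrac32\ln3=-5.7929.$$

The exponents $\alpha,\nu,\eta$ are those of the unconstrained system, and $c_G$ is the same for any number $n$ of components. Since $\alpha=O(\epsilon)$, Eq. (2) fixes the difference through order $\epsilon^3$. The derivation is within renormalised perturbation theory [2,3]. Its use in $d=3$ and $d=2$ rests on the usual assumption that the fixed points continue to those dimensions.

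We take an $n$-component field $\phi$ and a density $m$, with

$$H=\int d^dx\left[\tfrac12(\nabla\phi)^2+\tfrac12r_0\phi^2+\tfrac{g_0}{4!}(\phi^2)^2+\tfrac12\psi^2\right],\qquad\psi=m+\tfrac12\gamma_0\phi^2,$$

$$\partial_t\phi=-\Omega_0\frac{\delta H}{\delta\phi}+\text{noise},\qquad\partial_tm=-\rho\,\Omega_0(-\nabla^2)^{\sigma/2}\frac{\delta H}{\delta m}+\text{noise}.\tag{3}$$

The noises obey the Einstein relations. Local conservation is $\sigma=2$, and global conservation is $\sigma\to0$ with the mean of $m$ fixed. For the antiferromagnet $n=1$, and $\gamma_0$ is odd in $m_0$.

The density acts on $\phi$ through the force $-\gamma_0\psi\phi$. For $q\neq0$,

$$(\partial_t+\rho\Omega_0q^\sigma)\psi_q=\tfrac12\gamma_0\,\partial_t(\phi^2)_q+\text{noise}.$$

A $\psi$ line with $q\ne0$ therefore carries either an exponential decaying at the rate $\rho\Omega_0q^\sigma$ or the kernel $-i\omega/(-i\omega+\rho\Omega_0q^\sigma)$. Both vanish as $\rho\to\infty$. The mean of $\psi$ cannot relax: in infinite volume it equals $\bar m+\frac12\gamma_0\langle\phi^2(t)\rangle$. At $1/\rho=0$ we are thus left with model A with the extra mass

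$$v_0\,e(t),\qquad v_0=\tfrac12n\gamma_0^2,\qquad e(t)=\langle\phi_1^2(t)\rangle-\langle\phi_1^2\rangle_c.\tag{4}$$

The constant part has been absorbed by quenching to $T_c(m_0)$.

In a stationary state (4) only shifts the temperature, so $z=z_A$. The transport coefficient has only a static renormalisation, so the density relaxes with the exponent $z_m=\sigma+\max(\alpha,0)/\nu$ [9,10]. At momentum scale $\mu$ we then have $1/\rho\propto\mu^{z_A-z_m}$. The limit $1/\rho=0$ is stable when

$$\sigma+\max(\alpha,0)/\nu<z_A.\tag{5}$$

We assume (5) unless otherwise stated. After a quench the mass (4) depends on time, and this is what changes $\theta$.

We calculate the running exponent $\Theta(t)=d\ln M/d\ln t$ to linear order in $M(0)$. The factors that renormalise the field and its initial value cancel in $\Theta$. We use dimensional regularisation and the Dirichlet initial condition [2], and set $\Omega_0=1$ for the moment. The notation is

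$$\delta=\tfrac\epsilon2,\quad\ell=\ln\tfrac43,\quad\ell_2=\ln2,\quad\ell_3=\ln3,\quad\zeta_2=\tfrac{\pi^2}{6},\quad\Lambda=-{\rm Li}_2(-\tfrac13)=0.309033.$$

Five elementary integrals $I_1,\dots,I_5$ are collected in Table 1.

Let $P_c({\bf x})=(4\pi c)^{-d/2}e^{-{\bf x}^2/4c}$ and $G_c=\int_c^\infty P_{c'}\,dc'$. For times $t>s$ put $p=t-s$ and $b=t+s$. The free response and correlation functions are $R=P_p$ and $C=G_p-G_b$.

The mass (4) and the full tadpole of the quartic vertex add up to $r(t)=w_0e(t)$, with $w_0=(n+2)g_0/6+v_0$. Dyson's equation gives

$$\Theta=-t\,r(t)+t\int_0^tds\,\Sigma_{q=0}(t,s)\frac{M(s)}{M(t)},\qquad\Sigma({\bf x})=3k_0RC^2+O(g_0^3).\tag{6}$$

Here $k_0=(n+2)g_0^2/18$, and the lines in $\Sigma$ contain the mass $r$. The accompanying correction to the noise correlator is $k_0C^3$.

With $T=2t$, the free value of $e$ is $e_0=-G_T(0)$. We use the dimensionless couplings

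$$W=w_0\,TG_T(0),\qquad K=k_0\,[TG_T(0)]^2,\qquad TG_T(0)=\frac{T^\delta}{(4\pi)^{d/2}(1-\delta)}.$$

Through three loops, Eq. (6) has the form

$$\Theta=\Theta_H(W)+KJ_0+KW\left(Y+\tfrac12E\right)+\text{const}\times g_0^3T^{3\delta}.\tag{7}$$

The term $\Theta_H$ contains tadpoles only. The coefficient $J_0$ comes from $\Sigma$ with free lines, and $Y$ from one insertion of $r$. The coefficient $E$ is defined by the three-loop correction $e_2=KEe_0$ to $e$. The last term does not contain $v_0$, so it cancels in $\theta_G-\theta_A$.

The *tadpole sum* is done as for $n=\infty$ [2]. The function $F=\exp(2\int_0^tr)$ obeys

$$\dot F=4w_0\int_0^tds\,[8\pi(t-s)]^{-d/2}F(s),$$

whose solution is $F=\sum_j[-W\Gamma(\delta)]^j/\Gamma(1+j\delta)$. Since $M\propto F^{-1/2}$,

$$\Theta_H=\frac W2-\frac{2c_2-1}{2\delta}W^2+\frac{3c_3-3c_2+1}{2\delta^2}W^3+\dots,\tag{8}$$

where $c_j=\Gamma(1+\delta)^j/\Gamma(1+j\delta)=1-\frac12j(j-1)\zeta_2\delta^2+O(\delta^3)$.

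In the *self-energy term* the mass dependence of $R$ cancels against $M(s)/M(t)$. Put $t=1$, and let $1-h$ be the time at which the noise in $C$ acts. To first order in $r(t')=-\frac12Wt'^{\,\delta-1}$,

$$C=2\int_p^1dh\,P_{2h-p}\left\{1+\tfrac12W[2L(h)-L(p)]\right\},\qquad L(h)=\frac{1-(1-h)^\delta}{\delta}.$$

We use $\int d^dx\,P_pP_cP_{c'}=(4\pi)^{-d}(pc+pc'+cc')^{\delta-2}$ and integrate over the parameter $c'\in(p,2-p)$ of the unperturbed correlation line. This gives $J_0=J[1]$ and $Y=J[2L(h)-L(p)]$, where

$$J[\chi]=\frac{3(1-\delta)}{4^\delta}\int_0^1\frac{dh}h\int_0^hdp\;\chi\left\{[p(4h-p)]^{\delta-1}-(4h-p^2)^{\delta-1}\right\}.\tag{9}$$

In the first term we set $p=hx$. The integrals needed are

$$\int_0^1dh\,h^{2\delta-2}L(h)=\frac{1-6\zeta_2\delta^2+O(\delta^3)}{2\delta(1-2\delta)},$$

$$\int_0^1dh\,h^{2\delta-2}L(hx)=\frac x{2\delta}+x+(1-x)\ln(1-x)+O(\delta),$$

$$\int_0^1dx\,[x(4-x)]^{\delta-1}=4^{\delta-1}\left[\frac1\delta+\ell+\delta\left(\tfrac12\ell^2-2\Lambda\right)+O(\delta^2)\right],$$

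$$\int_0^1dx\,x^\delta(4-x)^{\delta-1}=4^\delta[\ell-\delta\Lambda+O(\delta^2)],\qquad\int_0^1dx\,\frac{(1-x)\ln(1-x)}{x(4-x)}=\frac{3\Lambda-\zeta_2}4.$$

For $\chi=1$ the second double integral in (9) equals $4^{\delta-1}[1/\delta+2+2\ell_2-3\ell_3+O(\delta)]$. For $\chi=2L(h)-L(p)$ it converges at $\delta=0$. Integrating its $L(p)$ part over $h$ and its $L(h)$ part over $p$ gives $I_1+I_2$. Up to terms of order $\delta$,

$$J_0=-\frac3{2\delta}-\frac32+3\ln\frac32,\qquad Y=\frac3{4\delta^2}+\frac{3(1-\ell)}{4\delta}+Y_0,\tag{10}$$

$$Y_0=\tfrac32-3\zeta_2-\tfrac34\ell-\tfrac{33}4\Lambda-\tfrac32\ell_2^2-\tfrac92\ell_2\ell_3+\tfrac94\ell_3^2=-7.63188.$$

For the *three-loop part of $e(t)$* we use $R=-\partial_pC$ at fixed $b$. This identity combines the self-energy and noise corrections into one derivative. The change $\Delta C$ of the equal-time correlation function obeys

$$(\partial_T+q_4^2)\,\Delta C_{q_4}=-k_0\int_0^tds\;\partial_p\int_{q_1,q_2}\prod_{i=1}^4\frac{e^{-q_i^2p}-e^{-q_i^2b}}{q_i^2},\qquad\sum_i{\bf q}_i=0.$$

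We multiply by $e^{-T}$ and integrate, using $T=p+b$ and $dT\,ds=dp\,db$ on $0<p<b$. Let $S$ be the set of lines that carry $e^{-q_i^2b}$. Put $Q_S=\sum_{i\in S}q_i^2$ and $Q=\sum_{i=1}^4q_i^2$. The time integrals give

$$\frac{Q-Q_S}{(1+Q_S)(2+Q)}=\frac1{1+Q_S}\left(1-\frac1{2+Q}\right)-\frac1{2+Q}.$$

The last term cancels in the alternating sum over $S$. Hence

$$\int_0^\infty dT\,e^{-T}e_2=k_0\int_{q_1,q_2,q_4}\frac{1-(2+Q)^{-1}}{(1+q_4^2)\prod_iq_i^2}\sum_S\frac{(-1)^{|S|}}{1+Q_S}.\tag{11}$$

In the part containing $(2+Q)^{-1}$ we pair each $S\subseteq\{1,2,3\}$ with $S\cup\{4\}$. Up to sign, a pair has the integrand

$$\left[q_1^2q_2^2q_3^2\,(1+q_4^2)(1+Q_S)(1+Q_S+q_4^2)(2+Q)\right]^{-1}.$$

For non-empty $S$, this integral and all its subintegrals have ultraviolet degree at most $-2$ in $d=4$, and there is no infrared divergence. By homogeneity the inverse transform is a finite constant times $T^{3\delta-1}/\Gamma(3\delta)$. It is of order $\delta$ and can be dropped. Inverting the remaining terms at $T=1$,

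$$\frac{e_2}{k_0}=\int_0^1db\int d^dx\,(G_0-G_b)^3(G_{1-b}-G_1)-\int_0^{1/2}dp\,(1-2p)\int d^dx\,G_p^3P_{1-p}+O(\delta).\tag{12}$$

It follows that $E=-X_1+3X_2-X_3+X_4$. Here $X_1$, $X_2$ and $X_3$ are the first integral with the cube replaced by $G_0^3$, $G_0^2G_b$ and $3G_0G_b^2-G_b^3$ respectively, and $X_4$ is the second integral. Each is multiplied by $(4\pi)^{3d/2}(1-\delta)^3$.

Since $G_0$ is a pure power of $|{\bf x}|$,

$$X_1=\frac{(1-\delta)^2\Gamma(1-\delta)^2\Gamma(1+2\delta)}{2\delta(1-2\delta)(1-3\delta)}=\frac1{2\delta}+\frac32+O(\delta),$$

$$X_2=(1-\delta)^2\Gamma(1-\delta)\Gamma(\delta)\int_0^\infty dc\int_0^1dc'\,\frac{[\min(c,1)+c'-1]_+}{(cc')^{2-2\delta}(c+c')^\delta}.$$

In the last double integral, the region $c>1$ gives $1/[2\delta(1-\delta)]-\delta(1+\frac12\zeta_2-2\ell_2)$. The region $c<1$ gives $1+\delta(4-4\zeta_2-I_3)$, where $I_3$ comes from $\ln(c+c')$. Both hold up to $O(\delta^2)$. Thus

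$$X_2=\frac1{2\delta^2}+\frac1{2\delta}+\frac12-3\zeta_2+O(\delta).$$

The integral $X_3$ converges in $d=4$, where $G_b=(1-e^{-y/b})/(16\pi^2y)$ with $y={\bf x}^2/4$. Rescaling $y\to by$ and integrating over $b$, we find

$$X_3=\int_1^\infty\frac{dx}{x^2}\int_0^\infty\frac{dy}{y^3}\,(2-3e^{-y}+e^{-3y})(1-e^{-xy})=10\ell_2-\tfrac92\ell_3+I_4.$$

The last step uses one integration by parts in $x$ and the formula

$$\int_0^\infty\frac{dy}{y^{j+1}}\sum_iA_ie^{-\lambda_iy}=\frac{(-1)^{j+1}}{j!}\sum_iA_i\lambda_i^j\ln\lambda_i,$$

which holds whenever the integral converges.

The integral $X_4$ diverges only at $p=0$. There we subtract the same integrand with $(1-2p)P_{1-p}({\bf x})$ replaced by $P_1(0)$. The three-line formula used for (9), applied to $\partial_pG_p^3$, gives

$$(4\pi)^d\int d^dx\,G_p^3=\frac{3p^{2\delta-1}}{(1-\delta)(1-2\delta)}\int_0^1dx\,x^{-\delta}(4-x)^{\delta-1}.$$

The $x$ integral is $4^\delta[\ell+\delta(\Lambda-\ell^2)+O(\delta^2)]$. The remainder converges in $d=4$ and becomes $I_5$ under $x=p/(1-p)$. So

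$$X_4=\frac{3\ell}{2\delta}+\tfrac32(\Lambda-\ell^2)+I_5+O(\delta).$$

Collecting the four parts,

$$E=\frac3{2\delta^2}+\frac{2+3\ell}{2\delta}+E_0,\tag{13}$$

$$E_0=-9\zeta_2-\tfrac32\Lambda+3\ell_2^2-3\ell_2\ell_3-\tfrac32\ell_3^2-\tfrac32\ell_3=-19.56944.$$

We now *renormalise* by minimal subtraction. Let $u$ and $v$ be the couplings corresponding to $g_0$ and $v_0$, with the factor $(4\pi)^{-d/2}/(1-\delta)$ absorbed. Put $a=(n+2)u/6$, $k=(n+2)u^2/18$ and $w=a+v$. We need the known results [10,11]

$$\beta_u=-\epsilon u+\frac{n+8}3u^2-\frac{3n+14}3u^3+\dots,\qquad2-\frac1{\nu(u)}=2a-5k+O(u^3),$$

$$\eta=k+O(u^3),\qquad z_A-2=c_zk+O(u^3),\qquad c_z=6\ell-1.$$

The vertex $v_0$ carries no momentum and closes no loop, so it only links insertions of $\phi^2$. Therefore $1/v_0$ is renormalised like the specific heat, as in the static theory of constrained systems [12]. To all orders,

$$\beta_v=-\left[\frac2{\nu(u)}-d\right]v+2B(u)\,v^2.\tag{14}$$

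Here $B$ is the function describing the additive renormalisation of the specific heat, normalised to $B(0)=1$. Its known expansion [13] is $B=1+(n+2)u^2/24+O(u^3)=1+\frac34k+O(u^3)$.

It follows that $\beta_w=-2\delta w+2w^2+6k-10kw$ through third order, apart from a multiple of $u^3$. Also $\Omega_0=\Omega(1+c_zk/4\delta+\dots)$. We choose $\mu$ by $2\Omega\mu^2t=1$. Since the bare couplings do not depend on $\mu$,

$$W=w+\frac{w^2+3k}\delta+\frac{w^3}{\delta^2}+kw\left(\frac3{\delta^2}-\frac5{2\delta}+\frac{c_z}4\right)+\text{const}\times u^3+\dots\tag{15}$$

The term $c_z/4$ comes from $T^\delta\propto\Omega_0^\delta$. The coupling $K=k+O(u^3)$ does not involve $v$.

We insert (8), (10), (13) and (15) in (7). The coefficient of $kw$ is

$$D=\frac12\left(\frac3{\delta^2}-\frac5{2\delta}+\frac{c_z}4\right)-\frac3{\delta^2}+6\zeta_2+Y+\frac E2.$$

The double and simple poles cancel, and there remains

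$$D=\tfrac{11}8-\tfrac32\zeta_2-9\Lambda-6\ell_2\ell_3+\tfrac32\ell_3^2-\tfrac34\ell_3=-7.45624.\tag{16}$$

The running exponent is

$$\Theta(u,v)=\frac w2+\left(3\ln\tfrac32-\tfrac32\right)k+\zeta_2w^2(\delta-w)+Dkw+\dots\tag{17}$$

The omitted terms are either of third order and independent of $v$, or of fourth order in $u$, $v$ and $\delta$. At the Wilson–Fisher point $u^*$ we have $\Theta(u^*,0)=\theta_A$, $2/\nu-d=\alpha/\nu$ and $\mu\propto t^{-1/z}$. For $\alpha<0$, Eq. (14) sends $v$ to zero and $\theta=\theta_A$. The Ising system realises the other two cases.

In *two dimensions*, $\alpha=0$ and $z_A\approx2.167$ [14]. Condition (5) therefore holds even for nearest-neighbour exchange. Equation (14) gives $v=z/[2B^*\ln(t/t_0)]$, where $B^*=B(u^*)$ is proportional to the positive amplitude of the logarithmic specific heat. Expanding $\Theta$ in $v$ and integrating over $\ln t$, we get

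$$M(t)\sim M(0)\,t^{\theta_A}\,[\ln(t/t_0)]^{\kappa},\qquad\kappa=\frac{z\,\partial_v\Theta(u^*,0)}{2B^*}.\tag{18}$$

Thus $\theta_C=\theta_G=\theta_A$. The exponent $\kappa$ is fixed-point data, so it is the same for all $m_0\ne0$ and for local and global exchange. The magnetisation enters through $t_0$, with $\ln(1/t_0)\propto m_0^{-2}$ for small $m_0$. The shift $\kappa/\ln(t/t_0)$ of the slope is then small, in line with [8].

On the line $\alpha=0$ near four dimensions, Eq. (17) gives $\kappa=\frac z4[1+c_G\eta+O(\epsilon^3)]$. This series is not reliable at $\epsilon=2$. We do not determine $\kappa$ there, nor prove that it is non-zero.

In *three dimensions*, and for $n<4$ near four dimensions, $\alpha>0$. Every $v>0$ then flows to the Fisher-renormalised fixed point

$$v^*=\frac{\alpha}{2\nu B^*}.$$

So $\theta_G=\Theta(u^*,v^*)$ is independent of $m_0\ne0$, to all orders.

To leading order $v^*=\delta-2a$, and $\beta_u=0$ gives $a(\delta-a)=3k$. These two relations imply

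$$w^2(\delta-w)-a^2(\delta-a)=v\,[3k+(v^*-v)(a+v)].$$

Equation (17) at $u=u^*$ becomes

$$\Theta-\theta_A=v\left[\tfrac12+(D+3\zeta_2)\,k+\zeta_2(v^*-v)(a+v)+O(\epsilon^3)\right].\tag{19}$$

Setting $v=v^*$ and $k=\eta+O(\epsilon^3)$ gives Eq. (2), with $c_G=2D+6\zeta_2-\frac34$.

For the Ising class, $\nu=0.62997$, $\eta=0.0363$ and $z_A=2.0245$ [15]. Condition (5) reads $\sigma<1.85$, and $\alpha/4\nu=0.0437$. The bracket in (2) is $0.79$ with the three-dimensional $\eta$, and $0.89$ with its leading term $\epsilon^2/54$. Hence $\theta_G-\theta_A\approx0.035$–$0.039$. With $\theta_A=0.108(2)$ [16],

$$\theta_G\approx0.145.\tag{20}$$

The spread indicates the effect of truncation and is not an error bound.

Equation (14) also gives the whole crossover. With $f=v/v^*$,

$$f(t)=\frac1{1+A\,t^{-\alpha/\nu z}},\qquad\Theta=\theta_A+(\theta_G-\theta_A)f+\zeta_2v^{*2}f(1-f)(a+v^*f)+O(\epsilon^4).\tag{21}$$

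Only the constant $A$ depends on $m_0$, and $A\propto m_0^{-2}$ for small $m_0$.

We add several remarks.

(i) Since $\alpha/\nu z=0.086$, a value of $f$ between 0 and 1 changes by at most $0.05$ per decade of time. The slope then changes by about $0.002$. Each $m_0$ will show an apparently clean power law with its own exponent. The three values of [7] correspond to $f=0$, $f\approx0.6$ and $f\approx1$, so they do not require a line of fixed points. The agreement of $0.148(4)$ with (20) involves no fitted parameter. It should be read with caution, because the value $\nu=0.81(3)$ of [7] exceeds the Fisher-renormalised $\nu/(1-\alpha)=0.708$.

(ii) For local exchange in three dimensions, (5) fails and we add no new order to the two-loop result of [3]. For $n=1$ that result has no term of order $\epsilon$ [3,5]. To first order, $\theta_C$, $\theta_A$ and $\theta_G$ are $0$, $\epsilon/12$ and $\epsilon/6$. The simulations of [7] and [8] thus concern different fixed points.

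(iii) The remaining range of $\sigma$ can be covered at one loop. For $2-\sigma=O(\epsilon)$ the diagrams may be evaluated at $\sigma=2$. For $n=1$, the one-loop formulae of [3,4] give $z=2+2\epsilon/[3(1+\rho)]$ and $\theta=\frac\epsilon6(1-1/\rho)$. Put $\xi=3(2-\sigma)/\epsilon$. The fixed-point condition $z=z_m=\sigma+\epsilon/3$ gives $\rho=(1+\xi)/(1-\xi)$, so

$$\theta=\frac\epsilon3\,\frac{\xi}{1+\xi}+O(\epsilon^2),\qquad0\le\xi\le1.$$

The exponent passes continuously from $\theta_C$ to $\theta_G$, and is constant for $\xi\ge1$.

(iv) The first-order term of (2) is therefore the $\rho\to\infty$ limit of a known formula, a limit considered in [4] for $n$ close to 4. The second-order term may likewise be implicit in [3]; we have not made that comparison. The third-order term lies beyond both works.

(v) Besides the cancellation of poles in $D$, there are two further checks. At $v=0$, Eq. (17) reproduces the two-loop result of [2],

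$$\theta_A=\frac{(n+2)\epsilon}{4(n+8)}\left[1+\frac{6\epsilon}{n+8}\left(\frac{n+3}{n+8}+\ln\frac32\right)\right]+O(\epsilon^3).$$

Also, the poles of $E$ alone are removed by the known counterterms. In particular, since $e_0\propto\Omega_0^{\delta-1}$, the pole $3\ell/2\delta$ confirms the sign of the kinetic counterterm.

(vi) The constant $D$ also enters the $n$ dependence of $\theta_A$ at three loops. The numerically evaluated model A series of [17] corresponds to $D\approx-8.00$, which differs from (16). The gap is numerically close to $3c_z/4$, which points to the kinetic counterterm checked in (v). We do not use that series. Adopting its value would lower (20) by less than $0.002$.

The shift should also be visible in the autocorrelation with the initial state, which decays as $t^{-\lambda}$ with $\lambda=d/z-\theta$. Under global conservation in three dimensions, $\lambda$ should fall from $1.37$ at $m_0=0$ to about $1.34$, with $z$ unchanged. The values $1.36(3)$, $1.34(2)$ and $1.31(1)$ of [7] show this trend, although the last is lower than predicted.

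**Table 1.** Integrals used in the text. They reduce to dilogarithms by partial fractions and integration by parts. The results are simplified with ${\rm Li}_2(\frac14)=\Lambda-\frac12\ell^2$, ${\rm Li}_2(\frac13)=\frac12(\zeta_2-\Lambda)-\frac14\ell_3^2$, ${\rm Li}_2(-\frac12)=-{\rm Li}_2(\frac13)-\frac12\ln^2\frac32$, and the reflection and inversion formulae. We write $\varphi_j=(x+j)\ln(x+j)$.

| | Definition | Closed form | Value |
|---|---|---|---|
| $I_1$ | $\int_0^1\frac{dx}{x^2}\ln(1-x)\ln\frac{4-x^2}{4-x}$ | $\frac14\zeta_2-\frac12\Lambda+\frac14\ell^2-\frac38\ell_3^2$ | $-0.17520$ |
| $I_2$ | $-2\int_0^1\frac{dx}{x^2}\ln(1-x^2)\,{\rm artanh}\frac x2$ | $\frac52\Lambda-\frac12\zeta_2+2\ell_2\ell_3-\frac12\ell_3^2$ | $0.86964$ |
| $I_3$ | $\int_1^2dx\,\ln x\left[\frac{2(2-x)}{x^2}-\frac{4(x-1)\ln(x-1)}{x^3}\right]$ | $\frac12+2\ell_2-\zeta_2$ | $0.24136$ |
| $I_4$ | $\int_1^\infty\frac{dx}x(2\varphi_0-3\varphi_1+\varphi_3)$ | $\frac32\zeta_2-3\Lambda+\frac32\ell_3^2-2\ell_2$ | $1.96443$ |
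| $I_5$ | $\int_0^1\frac{dx}x\left[(1-x)(\varphi_0-3\varphi_1+3\varphi_2-\varphi_3)-\frac{3\ell}{1+x}\right]$ | $\frac32\zeta_2-6\Lambda+9\ell_2^2-9\ell_2\ell_3+\frac32\ell_3^2+8\ell_2-6\ell_3$ | $-1.15229$ |
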